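\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TW}{TW}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{A short proof of the free energy fluctuations of the\\
bipartite spherical SK model at critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collins-Woodfin and Le showed that, in a window of width $n^{-1/3}\sqrt{\log n}$
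around the critical temperature, the free energy of the bipartite spherical
Sherrington--Kirkpatrick model fluctuates like a Gaussian variable plus an independent
Tracy--Widom variable. We give a short proof of this theorem. A series with positive terms
replaces the double contour integral, and one integration by parts formula yields the
eigenvalue estimates, the Gaussian limit and the independence. The only asymptotic result
that we import is the Tracy--Widom limit for the two largest eigenvalues of a Wishart matrix.
\end{abstract}

\section{Introduction}

The spherical Sherrington--Kirkpatrick (SSK) model, introduced by Kosterlitz, Thouless and
Jones \cite{KTJ}, is a spin glass whose free energy is a function of the eigenvalues of a
random matrix. In its bipartite version the spins are divided into two species, and a spin
interacts only with the other species. The matrix is then of Wishart type.

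To define the model, let $J$ be an $n\times m$ matrix of independent standard Gaussian
variables. For $\boldsymbol\sigma\in\mathbb R^n$ and $\boldsymbol\tau\in\mathbb R^m$ with
$\|\boldsymbol\sigma\|^2=n$ and $\|\boldsymbol\tau\|^2=m$, the Hamiltonian is
$H(\boldsymbol\sigma,\boldsymbol\tau)=(n+m)^{-1/2}\boldsymbol\sigma^TJ\boldsymbol\tau$.
Writing $\omega_n,\omega_m$ for the uniform probability measures on the two spheres, the
partition function and the free energy at inverse temperature $\beta$ are
\begin{equation}\label{eq:model}
Z_{n,m}=\iint e^{\beta H(\boldsymbol\sigma,\boldsymbol\tau)}\,\dd\omega_n\,\dd\omega_m,
\qquad F_{n,m}(\beta)=\frac{\log Z_{n,m}}{n+m}.
\end{equation}

\subsection{Background and related literature}

Baik and Lee found the fluctuations of the free energy away from the critical temperature,
first for SSK \cite{BL16} and then for the bipartite model \cite{BL20}. They are Gaussian on
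the hot side and Tracy--Widom on the cold side. The critical window of SSK was treated by
Landon \cite{Landon} and by Johnstone, Klochkov, Onatski and Pavlyshyn \cite{JKOP}. The second
of these papers obtained the sum of independent Gaussian and Tracy--Widom variables. Du and
Huang \cite{DH} (at the critical point) and Cheng, Liu, Shao and Xu \cite{CLSX} (throughout the
window) have recently carried the SSK limit over to Ising spins.

The critical window of the bipartite model is due to Collins-Woodfin and Le \cite{CWL}, and
theirs is the only proof that we know. It applies steepest descent to the double contour
integral of \cite{BL20}, with different contours above, at and below the critical temperature.
The eigenvalues are controlled by rigidity and by counting estimates transferred from the
complex ensemble. The Gaussian term comes from an edge central limit theorem for the log
determinant, which occupies the separate paper \cite{CWLclt}. That theorem and the independence
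of the two terms are both proved through recursions for the tridiagonal model.

\subsection{Main theorem}

We prove the main theorem of \cite{CWL}, in the following form.

\begin{theorem}\label{thm:main}
Let $n,m\to\infty$ with $n/m=\la+O(n^{-1})$, where $\la\in(0,1]$. Put
$\beta_c=\sqrt{1+\la}/\la^{1/4}$ and $\beta=\beta_c+bn^{-1/3}\sqrt{\log n}$, with
$b\in\mathbb R$ fixed. Then, in distribution,
\begin{equation}\label{eq:main}
\frac{n+m}{\sqrt{\frac16\log n}}\left(F_{n,m}(\beta)-F(\beta)+\frac1{12}\frac{\log n}{n+m}\right)
\to\mathcal N(0,1)+\frac{\sqrt6\,\la^{1/4}\,b_+}{(1+\la)^{1/2}(1+\sqrt\la)^{2/3}}\TW_1 ,
\end{equation}
where $b_+=\max\{b,0\}$ and the standard normal and real Tracy--Widom variables are
independent. Here
\begin{equation}\label{eq:F}
F(\beta)=\begin{cases}
\dfrac{\beta^2}{2\beta_c^4},&\beta<\beta_c,\\[2mm]
f_\la+\frac{\la}{1+\la}A(d_+,B)-\frac12\log\beta-\frac{\la}{2(1+\la)}C_\la,&\beta\ge\beta_c,
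\end{cases}
\end{equation}
with $d_+=(1+\sqrt\la)^2$, $B=\beta/\sqrt{\la(1+\la)}$, $\alpha=(1-\la)/(2\la)$ and
\begin{align*}
f_\la&=-\tfrac12+\tfrac{\la-1}{2(\la+1)}\log2+\tfrac{\la-1}{4(\la+1)}\log\la+\tfrac14\log(1+\la),\\
A(x,B)&=\sqrt{\alpha^2+xB^2}-\alpha\log\frac{\alpha+\sqrt{\alpha^2+xB^2}}{2B},\\
C_\la&=(1-\la^{-1})\log(1+\la^{1/2})+\log(\la^{1/2})+\la^{-1/2}.
\end{align*}
\end{theorem}

\begin{remark}
The coefficient of $\TW_1$ printed in Theorem 1.1 of the arXiv version of \cite{CWL} is
$(1+\la)/\la$ times the one in \eqref{eq:main}. This is a misprint: the lemma in Section 4.3 of
\cite{CWL}, from which that theorem is deduced, has the coefficient in \eqref{eq:main}, and our
computation confirms it. The two statements are otherwise identical.
\end{remark}

\subsection{Overview of the proof methods}

The proof has two parts. In the first, we write $Z_{n,m}$ as a determinant times a weighted sum
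of the point probabilities of a sum of negative binomial variables. The theorem tolerates an
error of $o(\sqrt{\log n})$ in $\log Z_{n,m}$, so these probabilities are needed only up to
powers of $\log n$. Unimodality and a fourth moment bound give this for every $b$ at once. What
remains is to evaluate a function of one real variable at its minimum. The series we start from
is the rank-one expansion of a hypergeometric function of matrix argument (see \cite{DJ}), and
the minimizer is the saddle point of \cite{BL20}. The SSK contour integral has a known
probabilistic reading of the same kind, used for instance in \cite{DH}. The unimodality is due
to Steutel and van Harn \cite{SvH}.

The second part uses the loop equation, which is an integration by parts against the eigenvalue
density. One test function gives an optimal second moment bound for the resolvent. A second
test function gives the joint limit of the log determinant and the largest eigenvalue. They are
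independent in the limit because the vector field that produces the Gaussian term barely moves
the largest eigenvalue. Central limit theorems by loop equations go back to Johansson
\cite{Joh}; see \cite{LLW} for a version by Stein's method. Closest to our argument is the work
of Bourgade, Mody and Pain \cite{BMP}, who derive from loop equations both an optimal local law
and a central limit theorem for the log determinant up to the edge. They assume a potential
analytic on $\mathbb R$, which excludes the Wishart case. Stein's method was used to prove
asymptotic independence, in another setting, by Pimentel \cite{Pim}. We borrow ideas from these
papers but none of their theorems, and we use no result of \cite{BL20,CWL,CWLclt}.

\subsection{Organization}

Section \ref{sec:prelim} contains the series, the eigenvalue estimates and the reduction to one
real variable. Sections \ref{sec:high} and \ref{sec:low} expand the free energy for $b<0$ and
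for $b\ge0$. Section \ref{sec:indep} finds the joint limit of the two random terms and completes
the proof. An elementary lemma from Section \ref{sec:prelim} is proved in Appendix \ref{sec:app}.

\section{Set-up and preliminaries}\label{sec:prelim}

We write $C$ for constants that do not depend on $n$, and ``a.a.s.''\ for ``with probability
tending to one''. The notation $Y_n=O_\PP(a_n)$ means that $Y_n/a_n$ is tight, and
$Y_n=o_\PP(a_n)$ means that it tends to zero in probability. Set
\[
N=\sqrt{nm},\qquad \e=N^{-2/3},\qquad \rho=\sqrt{n/m},\qquad c=\rho+\rho^{-1},\qquad
d=c+2,\qquad\theta=\beta^2/c .
\]
Then $n+m=cN$ and $c=\beta_c^2+O(n^{-1})$, so
\begin{equation}\label{eq:theta}
\theta=1+\frac{2b}{\beta_c}\,n^{-1/3}\sqrt{\log n}+O(\e\log N).
\end{equation}
We may assume $n\le m$. Indeed, for large $n$ the opposite case arises only if $\la=1$ and
$n-m=O(1)$, and then exchanging the species preserves \eqref{eq:theta}.

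\subsection{Preliminaries for the bipartite SSK model}

Let $\mu_1>\dots>\mu_n>0$ be the eigenvalues of $W=JJ^T/N$. With this normalization the upper
spectral edge is $d$. Define
\[
P(s)=(s+\rho)(s+\rho^{-1})=s^2+cs+1,\qquad
T(z)=\frac1N\sum_{i}\frac{\mu_i}{z-\mu_i},\qquad
L(z)=-\sum_i\log\Big(1-\frac{\mu_i}z\Big),
\]
so that $L'(z)=-NT(z)/z$.

\subsubsection*{Series representation of the partition function}

Given $1>q_1\ge\dots\ge q_n>0$, let $K$ be an integer-valued random variable with generating
function $\prod_i(1-q_i)^{1/2}(1-q_is)^{-1/2}$, and let $p_k$ be the probability that $K=k$.
Thus $K$ is a sum of independent negative binomial variables, with mean
$\frac12\sum_i q_i/(1-q_i)$ and variance $v=\frac12\sum_iq_i/(1-q_i)^2$.

\begin{lemma}\label{lem:series}
Let $x>\mu_1$ and take $q_i=\mu_i/x$. Then
\[
Z_{n,m}=e^{L(x)/2}\sum_{k\ge0}w_kp_k,\qquad\text{where}\quad
w_k=\prod_{j=0}^{k-1}\frac{\theta x}{P(2j/N)} .
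\]
\end{lemma}

\begin{proof}
For uniformly distributed unit vectors $\bu,\bv$ we have
$Z_{n,m}=\EE_{\bu,\bv}\exp(\sqrt{N\theta}\,\bu^TJ\bv)$. Write $(a)_k=a(a+1)\cdots(a+k-1)$.
The moments $\EE v_1^{2k}=(1/2)_k/(m/2)_k$ of a coordinate of $\bv$ give
\[
Z_{n,m}=\sum_{k\ge0}\frac{(N^2\theta/4)^k}{k!\,(m/2)_k}\,\EE_\bu(\bu^TW\bu)^k .
\]
Let $\mathbf g$ be a standard Gaussian vector in $\mathbb R^n$, and define $h_k$ by
$\sum_kh_ks^k=\prod_i(1-s\mu_i)^{-1/2}=\EE_{\mathbf g}e^{s\mathbf g^TW\mathbf g/2}$. The length
and direction of $\mathbf g$ are independent, so
\[
\EE_\bu(\bu^TW\bu)^k=\frac{\EE_{\mathbf g}(\mathbf g^TW\mathbf g)^k}{\EE\|\mathbf g\|^{2k}}
=\frac{k!\,h_k}{(n/2)_k}.
\]
Finally, $h_k=x^ke^{L(x)/2}p_k$ and $(\frac n2+j)(\frac m2+j)=\frac{N^2}4P(2j/N)$.
\end{proof}

The next lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:NB}
Let $n\ge2$. Then $p_k\le1-q_2$ for all $k$. If $v\ge1$, then $p_k\ge C^{-1}v^{-1/2}$ for every
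integer $k$ within $\sqrt v/16$ of the mean of $K$, where $C$ is an absolute constant.
\end{lemma}

\subsubsection*{The critical point}

For $x>0$, let $R(x)=-c/2+\sqrt{c^2/4-1+\theta x}$ be the larger root of $P(R)=\theta x$. It
increases with $x$, while $T$ decreases from $\infty$ to $0$ on $(\mu_1,\infty)$. Hence there is
a unique $\gamma>\mu_1$ with $T(\gamma)=R(\gamma)$. For $\theta x>1$ we put
\begin{equation}\label{eq:G}
\phi(x)=\int_0^{R(x)}\log\frac{\theta x}{P(s)}\,\dd s,\qquad G(x)=L(x)+N\phi(x).
\end{equation}
The integrand vanishes at $s=R(x)$. Therefore $\phi'(x)=R(x)/x$ and, for $x>\mu_1$,
\begin{equation}\label{eq:Gprime}
G'(x)=\frac Nx\big(R(x)-T(x)\big).
\end{equation}

\subsection{Random matrix preliminaries}

\subsubsection*{Tracy--Widom limit}

The following is the one asymptotic result that we quote. We have rewritten it in our
normalization.

\begin{theorem}[Johnstone \cite{Johnstone}, Soshnikov \cite{Sosh}]\label{thm:TW}
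As $n/m\to\la\in(0,1]$, the pair $(\mu_1-d,\mu_2-d)/(d^{2/3}\e)$ converges in distribution. Its
first coordinate $\xi=(\mu_1-d)/(d^{2/3}\e)$ converges to $\TW_1$.
\end{theorem}

\subsubsection*{Deterministic approximations}

For $z\notin(-\infty,d]$, let $t=t(z)$ be the root of $P(t)=zt$, that is of $t+1/t=z-c$, with
$|t|<1$. Put $t(d)=1$ and $r=1/t-t$. Then
\begin{equation}\label{eq:t}
r^2=(z-d)(z-d+4),\qquad t'=-t/r,\qquad t=1-\sqrt{z-d}+O(|z-d|)\quad\text{as }z\to d.
\end{equation}
For $\re z>d$ and $\eta=\im z\ge 0$ it follows that
\begin{equation}\label{eq:tbounds}
|r|\ge2\sqrt{|z-d|},\qquad\Big|\frac{r'}r\Big|\le\frac1{|z-d|},\qquad
\im\frac1t=\frac\eta{1-|t|^2}\ge\max\Big\{\eta,\frac{\eta}{C\sqrt{|z-d|}}\Big\}.
\end{equation}
Let $\ell(z)=\int_z^\infty t(w)\,\dd w/w$. For real $x\ge d$,
\begin{equation}\label{eq:ell}
\ell(x)=\int_0^{t(x)}\log\frac{P(s)}{sx}\,\dd s,
\end{equation}
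since both sides vanish at infinity and have derivative $-t(x)/x$. The random quantities that we
must control are
\[
\Delta=T-t\qquad\text{and}\qquad X=L-N\ell,\qquad\text{which satisfy}\quad X'(z)=-N\Delta(z)/z .
\]

\subsubsection*{Loop equation and local law}

On the chamber $\mu_1>\dots>\mu_n>0$, the eigenvalues have the Wishart density
\[
p(\mu)\propto\prod_{i<j}(\mu_i-\mu_j)\prod_i\mu_i^{(m-n-1)/2}e^{-N\mu_i/2}.
\]
Write $\partial_i=\partial/\partial\mu_i$ and $D_z=\sum_i\frac{\mu_i}{z-\mu_i}\partial_i$. A
\emph{test function} is a bounded $C^1$ function on the chamber with bounded gradient.

\begin{lemma}\label{lem:loop}
For $\im z>0$ and every test function $f$,
\begin{equation}\label{eq:loop}
\EE\Big[\Big(\Delta\cdot(T-1/t)-\frac zNT'\Big)f\Big]=-\frac{2z}{N^2}\,\EE[D_zf].
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\sum_i(z-\mu_i)^{-1}=N(T+\rho)/z$. Then
\begin{align*}
\frac2p\sum_i\partial_i\Big(\frac{\mu_i\,p}{z-\mu_i}\Big)
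&=\sum_i\frac{2z}{(z-\mu_i)^2}+\sum_{i\ne j}\frac z{(z-\mu_i)(z-\mu_j)}+(m-n-1)S-N^2T\\
&=S(zS+m-n)-N^2T-NT'=\frac{N^2}z\big(P(T)-zT\big)-NT',
\end{align*}
and $P(T)-zT=(T-t)(T-1/t)$. Multiply by $fp$ and integrate by parts. There is no boundary term,
because the vector field $(\mu_ip/(z-\mu_i))_i$ vanishes on the boundary of the chamber and
decays exponentially.
\end{proof}

We call a deterministic point $x=d+\kappa$ \emph{admissible} if $\kappa=\sigma\e$ with
$\sigma\to\infty$ and $\sigma=O(\log N)$. By Theorem \ref{thm:TW}, $|\mu_1-d|\le\kappa/2$ a.a.s.,
and the values of $T(x)$ and $X(x)$ off this event play no role. To such a point we attach
\begin{equation}\label{eq:eta0}
\eta_0=\sigma^{1/4}\e,\qquad z_0=x+\ii\eta_0,\qquad\text{so that}\quad
N\eta_0^2=\sqrt\kappa\quad\text{and}\quad\e\le\eta_0=o(\kappa).
\end{equation}

\begin{lemma}\label{lem:local}
If $x$ is admissible, then $\EE|\Delta(x+\ii\eta)|^2\le C/(N\eta)^2$ for all $\eta\ge\eta_0$.
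\end{lemma}

\begin{proof}
Let $z=x+\ii\eta$, and put
\[
U=T-1/t,\qquad a=\im(1/t),\qquad y=-\im T=\frac\eta N\sum_i\frac{\mu_i}{|z-\mu_i|^2},\qquad
\omega=\frac y{|U|},\qquad\delta=\frac{|z|}{N\eta}.
\]
Taking imaginary parts gives $|U|\ge y+a$. In particular $\omega\le1$, and $f=\overline\Delta/U$
is a test function. By \eqref{eq:tbounds} and \eqref{eq:eta0} we have $\delta\le Ca$: use
$N\eta^2\ge\sqrt{(\kappa+\eta)/2}$ when $\eta\le1$, and $a\ge1$ otherwise. Since
$\partial_iT=z/(N(z-\mu_i)^2)$, we also have
\[
|T'|\le y/\eta,\qquad |D_zT|\le|z|y/\eta^2,\qquad|D_z\overline T|\le|z|y/\eta^2 .
\]
With this $f$, equation \eqref{eq:loop} therefore gives
\[
\EE|\Delta|^2\le\delta\,\EE[\omega|\Delta|]+2\delta^2\,\EE\big[\omega(1+|\Delta|/a)\big]
\le C\delta\,\EE[\omega|\Delta|]+2\delta^2\,\EE\omega .
\]
As $C\delta\omega|\Delta|\le\frac12|\Delta|^2+\frac12C^2\delta^2\omega$, we obtain
$\EE|\Delta|^2\le C\delta^2\,\EE\omega$. Finally, $\EE\sum_i\mu_i=N$ gives $\EE y\le1/\eta$, and
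$|U|\ge\eta$. Thus $\EE\omega\le\min\{1,\eta^{-2}\}\le C|z|^{-2}$.
\end{proof}

\begin{corollary}\label{cor:real}
If $x$ is admissible, then
\[
T'(x)=O_\PP(\kappa^{-1/2}),\qquad\Delta(x)=O_\PP(\sigma^{-1/4}N^{-1/3}),\qquad
X(x)=\re X(z_0)+O_\PP(1).
\]
\end{corollary}

\begin{proof}
On the segment from $x$ to $z_0$ we have $|t'|\le\kappa^{-1/2}$. Since $t(x)$ is real and
$\eta_0\kappa^{-1/2}=1/(N\eta_0)$, Lemma \ref{lem:local} gives $\im T(z_0)=O_\PP(1/(N\eta_0))$.
A.a.s.\ $x-\mu_1\ge\eta_0$, and then $|z_0-\mu_i|^2\le2(x-\mu_i)^2$ for all $i$. So for $z$ on
the segment,
\[
|T'(z)|\le|T'(x)|\le2|\im T(z_0)|/\eta_0=O_\PP(\kappa^{-1/2}).
\]
Integrating $\Delta'=T'-t'$ from $z_0$ shows that $\Delta=O_\PP(1/(N\eta_0))$ uniformly on the
segment, which is the second claim. Integrating $X'=-N\Delta/z$ gives the third.
\end{proof}

\subsection{Reduction to the critical point}

\begin{lemma}\label{lem:reduce}
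Suppose that $\mu_1+\e/\log N\le\gamma\le d+\e\log^2N$ a.a.s. Then
\[
\log Z_{n,m}=\tfrac12G(\gamma)-\tfrac16\log N+O_\PP(\log\log N).
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:series} at $x=\gamma$. All the estimates below hold a.a.s. The mean of
$K$ is $\frac N2T(\gamma)=\frac N2R(\gamma)$, and $R(\gamma)=1+o(1)$. Its variance is
$v=\frac N2\gamma|T'(\gamma)|$.

By Theorem \ref{thm:TW}, $\gamma-\mu_2\le2\e\log^2N$. The term $i=1$ of the variance then gives
$v\ge N^{4/3}/(C\log^4N)$. For an upper bound, take the admissible point $x_1=d+\e\log N$. A
termwise comparison and Corollary \ref{cor:real} give
\[
|T'(\gamma)|\le\max\Big\{1,\frac{x_1-\mu_1}{\gamma-\mu_1}\Big\}^2|T'(x_1)|\le N^{1/3}\log^4N,
\qquad\text{so}\quad v\le CN^{4/3}\log^4N .
\]

Next, let $\Lambda(s)=\int_0^s\log(\theta\gamma/P(u))\,\dd u$. Since $\log P$ increases on
$[0,\infty)$ from $\log P(0)=0$, comparison of a sum with an integral gives
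\[
1\le w_k\,e^{-N\Lambda(2k/N)/2}\le P(2k/N).
\]
The function $\Lambda$ is concave, it takes its maximum $\phi(\gamma)$ at $R(\gamma)$, and
$C^{-1}\le-\Lambda''\le C$ on $[0,2]$. Hence
\[
\sum_kw_k\le C\sqrt N\,e^{N\phi(\gamma)/2},\qquad\text{and}\qquad
w_k\ge C^{-1}e^{N\phi(\gamma)/2}\quad\text{if }|k-\tfrac N2R(\gamma)|\le\sqrt N .
\]
Because $\sqrt N\le\sqrt v/16$, Lemmas \ref{lem:series} and \ref{lem:NB} now yield
\[
C^{-1}\sqrt{N/v}\le Z_{n,m}\,e^{-G(\gamma)/2}\le C\sqrt N\,(\gamma-\mu_2).
\]
The left side is at least $N^{-1/6}/(C\log^2N)$, and the right side is at most
$CN^{-1/6}\log^2N$.
\end{proof}

\section{High temperature}\label{sec:high}

For $b<0$, the point $\gamma$ is close to the deterministic solution of $t=R$.

\begin{lemma}\label{lem:high}
Let $b<0$. Then $x=P(\theta)/\theta$ is admissible, and
\[
\log Z_{n,m}=(n+m)F(\beta)-\tfrac16\log N+\tfrac12X(x)+O_\PP\big((\log N)^{1/4}\big).
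\]
\end{lemma}

\begin{proof}
We have $\kappa=x-d=(1-\theta)^2/\theta$, so $\sigma$ is of order $\log N$ by \eqref{eq:theta}.
Since $\theta<1$, we also have $t(x)=\theta=R(x)$.

The points $x_\pm=x\pm\sigma^{1/2}\e$ are admissible too. Between them,
$t'=-(\frac12+o(1))\kappa^{-1/2}$ by \eqref{eq:t}. Corollary \ref{cor:real} thus gives
\[
T(x_\pm)=\theta\mp\big(\tfrac12+o_\PP(1)\big)N^{-1/3}.
\]
As $R(x_-)<\theta<R(x_+)$, it follows that $x_-<\gamma<x_+$ a.a.s. In particular, Lemma
\ref{lem:reduce} applies.

The function $R-T$ is increasing, vanishes at $\gamma$ and equals $-\Delta(x)$ at $x$. By
\eqref{eq:Gprime} and Corollary \ref{cor:real}, a.a.s.
\[
|G(\gamma)-G(x)|\le N|\Delta(x)|\,\sigma^{1/2}\e=O_\PP(\sigma^{1/4}).
\]
Adding \eqref{eq:G} and \eqref{eq:ell} gives
\begin{equation}\label{eq:psi}
\ell(x)+\phi(x)=\int_0^\theta\log\frac\theta s\,\dd s=\theta .
\end{equation}
So $G(x)=N\theta+X(x)$. Lastly, $N\theta/2=(n+m)\beta^2/(2c^2)=(n+m)F(\beta)+O(1)$.
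\end{proof}

\section{Low temperature}\label{sec:low}

For $b\ge0$, we compare $\gamma$ with a point just outside the spectrum. Between the two, $G$ is
almost linear.

\begin{lemma}\label{lem:low}
Let $b\ge0$, and let $x=d+\kappa$ be the admissible point with $\sigma=\log\log N$. Then
\[
\log Z_{n,m}=(n+m)F(\beta)-\tfrac16\log N+\tfrac12X(x)
+\frac{b\sqrt{\log n}}{\beta_c(1+\sqrt\la)^{2/3}}\,\xi+O_\PP(\sigma^{5/2}).
\]
\end{lemma}

\begin{proof}
We work on the event $|\mu_1-d|\le\kappa/2$. The equation $P(R(u))=\theta u$ can be written as
$d(R-1)+(R-1)^2=\theta u-d$. With \eqref{eq:theta}, \eqref{eq:t} and Corollary \ref{cor:real},
this gives
\begin{equation}\label{eq:RT}
R(u)=\theta+O(\e\log N)\quad\text{for }|u-d|\le\kappa,\qquad
T(x)=1-(1+o_\PP(1))\sqrt\kappa .
\end{equation}

\emph{Location of $\gamma$.} Since $b\ge0$ and $\e\log N=o(\sqrt\kappa)$, we have $R(x)>T(x)$,
and hence $\gamma<x$, a.a.s. Every term of $T(\gamma)-T(x)$ is then positive. Keeping only the
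first,
\[
\frac{\mu_1}N\Big(\frac1{\gamma-\mu_1}-\frac1{x-\mu_1}\Big)\le T(\gamma)-T(x)\le R(x)-T(x)
=O_\PP\big(N^{-1/3}\sqrt{\log N}\big).
\]
Thus $\gamma-\mu_1\ge\e/\log N$ a.a.s., and Lemma \ref{lem:reduce} applies.

\emph{Value of $G(\gamma)$.} For $\mu_1<u\le x$,
\[
0\le T(u)-T(x)=\frac{x-u}N\sum_i\frac{\mu_i}{(u-\mu_i)(x-\mu_i)}
\le\frac{(x-\mu_1)^2}{u-\mu_1}\,|T'(x)|=\frac{O_\PP(\kappa^{3/2})}{u-\mu_1}.
\]
Put $g_0=N(\theta-1)/d$. Since $N\kappa^{3/2}=\sigma^{3/2}$ and $u-\mu_1\le2\kappa$, equations
\eqref{eq:Gprime} and \eqref{eq:RT} give
\begin{equation}\label{eq:slope}
G'(u)=g_0+\frac{O_\PP(\sigma^{3/2})}{u-\mu_1},\qquad\text{uniformly for }\mu_1<u\le x.
\end{equation}
At $u=\gamma$ the left side vanishes, so $g_0(\gamma-\mu_1)=O_\PP(\sigma^{3/2})$. We integrate
\eqref{eq:slope} from $\gamma$ to $x$ and use $\log\frac{x-\mu_1}{\gamma-\mu_1}\le C\sigma$,
obtaining
\[
G(\gamma)=G(x)-g_0(x-\mu_1)+O_\PP(\sigma^{5/2}).
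\]
Now $G(x)=X(x)+N\psi(x)$, where $\psi=\ell+\phi$. On $[d,x]$ we have
$N\psi'(u)=N(R(u)-t(u))/u=g_0+O(N\sqrt\kappa)$. Therefore
\begin{equation}\label{eq:Glow}
G(\gamma)=N\psi(d)+X(x)+g_0(\mu_1-d)+O_\PP(\sigma^{5/2}).
\end{equation}

\emph{The constants.} Since $N/d=n/(1+\rho)^2$, equation \eqref{eq:theta} gives
\[
\tfrac12g_0(\mu_1-d)=\frac{n^{1/3}(\theta-1)}{2(1+\rho)^{2/3}}\,\xi
=\frac{b\sqrt{\log n}}{\beta_c(1+\sqrt\la)^{2/3}}\,\xi+o_\PP(1).
\]
It remains to check that $N\psi(d)/2=(n+m)F(\beta)+O(1)$, or equivalently that
$\psi(d)/(2c)=F(\beta)+O(n^{-1})$. By \eqref{eq:G} and \eqref{eq:ell}, $\psi(d)/(2c)$ is a smooth
function of $(\rho,\beta)$ near $(\sqrt\la,\beta_c)$. So it suffices to prove equality when
$\rho=\sqrt\la$, in which case $c=\beta_c^2$.

At $\beta=\beta_c$, the computation \eqref{eq:psi} with $\theta=1$ gives
$\psi(d)/(2c)=1/(2\beta_c^2)$. In \eqref{eq:F} we then have $B=\la^{-3/4}$ and
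$\sqrt{\alpha^2+d_+B^2}=d_+/(2\la)$, and the argument of the logarithm in $A$ is
$(1+\sqrt\la)/(2\la^{1/4})$. All logarithms cancel, leaving
$F(\beta_c)=\sqrt\la/(2(1+\la))=1/(2\beta_c^2)$. The derivatives agree as well. Indeed,
$\theta\,\partial_\theta\phi=R$ and $B\,\partial_BA(d_+,B)=\sqrt{\alpha^2+d_+B^2}$, so
\[
\beta\,\partial_\beta\frac{\psi(d)}{2c}=\frac{R(d)}c
=-\frac12+\frac\la{1+\la}\sqrt{\alpha^2+d_+B^2}=\beta F'(\beta).
\]
The lemma now follows from \eqref{eq:Glow} and Lemma \ref{lem:reduce}.
\end{proof}

\section{The Gaussian limit and its independence from the Tracy--Widom variable}\label{sec:indep}

\begin{lemma}\label{lem:joint}
If $x$ is admissible, then
\[
\left(\frac{X(x)-\frac16\log N}{\sqrt{\frac23\log N}},\ \xi\right)
\to\big(\mathcal N(0,1),\TW_1\big)
\]
in distribution, and the two limits are independent.
\end{lemma}

\begin{proof}
Put $X_0=\re X(z_0)$ and $\nu^2=\log(1/\kappa)=\frac23\log N+O(\log\log N)$. By Corollary
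\ref{cor:real}, we may replace the first coordinate by $Y=(X_0-\nu^2/4)/\nu$.

Let $\Gamma$ be the vertical ray from $z_1=x+2\ii\eta_0$ to $x+\ii\infty$, and let $t_1=t(z_1)$.
We write $Y_1\approx Y_2$ if $\EE|Y_1-Y_2|\le C$. The error terms below are bounded using Lemma
\ref{lem:local}, the inequalities $|r|\ge2\sqrt\eta$ and $|r'/r|\le1/\eta$ on $\Gamma$, and
$N\eta_0^{3/2}\ge1$. For the main terms we use the following consequence of \eqref{eq:t} and
$\eta_0=o(\kappa)$:
\begin{equation}\label{eq:tt}
\log|1-t_1t(w)|=-\nu^2/2+O(1)\qquad\text{for }w\in\{z_1,z_0,\overline{z_0}\}.
\end{equation}

\emph{Step 1: a Stein identity.} Note that $T-1/t=\Delta-r$. Multiply \eqref{eq:loop} by
$-N/(zr)$, integrate over $\Gamma$ and take real parts. For real test functions $f$, and then by
linearity for complex ones, this gives
\begin{equation}\label{eq:stein}
\EE[Mf]=\EE[Vf],\qquad
M=\re\int_\Gamma\Big(\frac{N\Delta}z-\frac{N\Delta^2}{zr}+\frac{T'}r\Big)\dd z,\qquad
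V=\sum_iV_i\partial_i ,
\end{equation}
where
\begin{equation}\label{eq:V}
V_i=\re\int_\Gamma\frac{2\mu_i\,\dd z}{Nr(z)(z-\mu_i)},\qquad
|V_i|\le\frac{\mu_i}N\int_{\eta_0}^\infty\frac{\dd\eta}{\eta^{3/2}}\le2\e\mu_i .
\end{equation}
Fubini's theorem applies by this bound, Lemma \ref{lem:local} and $\EE|T'|\le\eta^{-2}$.

\emph{Step 2: $M\approx\nu Y$.} We have $X_0=\re\int_{z_0}^{x+\ii\infty}N\Delta\,\dd z/z$, and the
part between $z_0$ and $z_1$ is bounded in $L^1$. So the first term of $M$ is $\approx X_0$. The
second term has $L^1$ norm at most $CN^{-1}\int_{\eta_0}^\infty\eta^{-5/2}\dd\eta\le C$. In the
third, write $T'=\Delta'+t'$. Then
\[
\int_\Gamma\frac{\Delta'}r\,\dd z=-\frac{\Delta(z_1)}{r(z_1)}+\int_\Gamma\frac{\Delta r'}{r^2}\,\dd z
\approx0,\qquad
\re\int_\Gamma\frac{t'}r\,\dd z=-\re\int_0^{t_1}\frac{t\,\dd t}{1-t^2}=\frac12\log|1-t_1^2|.
\]
By \eqref{eq:tt}, $M\approx X_0-\nu^2/4=\nu Y$.

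\emph{Step 3: $VX_0\approx\nu^2$.} Since $\partial_iX_0=\re(z_0-\mu_i)^{-1}$, partial fractions give
\[
VX_0=\re\sum_{w\in\{z_0,\overline{z_0}\}}\int_\Gamma\frac{T(z)-T(w)}{w-z}\,\frac{\dd z}{r(z)} .
\]
Here $|w-z|\ge\eta/2$. Replacing $T$ by $t$ therefore changes the right side by at most
$C(N\eta_0)^{-1}\int_{\eta_0}^\infty\eta^{-3/2}\dd\eta\le C$ in $L^1$. From $t+1/t=z-c$ we get
\[
\frac{t(z)-t(w)}{w-z}=\frac{t(z)t(w)}{1-t(z)t(w)},\qquad\frac{\dd z}r=-\frac{\dd t}t .
\]
So the integral with $t$ in place of $T$ equals $-\log(1-t_1t(w))$. By \eqref{eq:tt},
$VX_0\approx\nu^2$.

\emph{Step 4: the joint limit.} Fix $g\in C^1(\mathbb R)$ with compact support. For real $u$, take
the test function $f=e^{\ii uY}g(\xi)$, and put $\varphi(u)=\EE f$. We have
\[
Vf=\frac{\ii u}\nu(VX_0)f+e^{\ii uY}g'(\xi)\,\frac{V_1}{d^{2/3}\e}.
\]
By \eqref{eq:V} the last term is bounded by a constant, because $\mu_1\le C$ when $\xi$ is in
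the support of $g$. Steps 2 and 3 thus turn \eqref{eq:stein} into
$\nu\,\EE[Yf]=\ii u\nu\,\varphi(u)+O(1)$. That is,
\[
\varphi'(u)=-u\varphi(u)+O(1/\nu),
\]
uniformly for bounded $u$. Solving this equation and using Theorem \ref{thm:TW},
\[
\EE\big[e^{\ii uY}g(\xi)\big]=e^{-u^2/2}\,\EE g(\xi)+O(1/\nu)\to e^{-u^2/2}\,\EE g(\TW_1).
\]
Since $\xi$ is tight, the convergence extends to $g(\xi)=e^{\ii u'\xi}$ for every real $u'$. So
the joint characteristic function converges to the required product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x$ be the admissible point of Lemma \ref{lem:high} if $b<0$, and that of Lemma
\ref{lem:low} if $b\ge0$. Since $\log N=\log n+O(1)$, these lemmas show that the left side of
\eqref{eq:main} equals
\[
\frac{X(x)-\frac16\log N}{\sqrt{\frac23\log N}}\,(1+o(1))
+\frac{\sqrt6\,b_+}{\beta_c(1+\sqrt\la)^{2/3}}\,\xi+o_\PP(1).
\]
Lemma \ref{lem:joint} and $\beta_c=(1+\la)^{1/2}\la^{-1/4}$ finish the proof.
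\end{proof}

\appendix
\section{Appendix: Proof of Lemma \ref{lem:NB}}\label{sec:app}

In this appendix, expectations refer to $K$, and $p_k=0$ for $k<0$.

\emph{Upper bound.} The coefficients of $(1-q_1s)^{-1/2}(1-q_2s)^{-1/2}$ are at most those of
$(1-s)^{-1}$. So the sum of the first two negative binomial variables has point probabilities at
most $\sqrt{(1-q_1)(1-q_2)}\le1-q_2$. Adding an independent variable preserves this bound.

\emph{Unimodality.} This is a special case of a theorem in \cite{SvH}, and we include the short
argument. Logarithmic differentiation of the generating function gives
$kp_k=\sum_{j\ge1}a_jp_{k-j}$, where $a_j=\frac12\sum_iq_i^j$ decreases to $0$. Subtracting
consecutive identities, the differences $\delta_k=p_k-p_{k-1}$ satisfy
\begin{equation}\label{eq:rec}
k\delta_k=\sum_{j\ge1}(a_j-1)\delta_{k-j},\qquad k\ge1.
\end{equation}
Let $k_0$ be the first index with $\delta_{k_0}<0$, and let $j_0$ be the number of $j\ge1$ with
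$a_j\ge1$. We show by induction that $\delta_k\le0$ for all $k>k_0$. The terms of \eqref{eq:rec}
with $j\le\min\{j_0,k-k_0\}$ are nonpositive by the induction hypothesis. If $k-k_0\le j_0$, the
remaining terms add up to
\[
\sum_{i<k_0}(a_{k-i}-1)\delta_i\le\sum_{i<k_0}(a_{k_0-i}-1)\delta_i=k_0\delta_{k_0}<0 .
\]
If $k-k_0>j_0$, summation by parts shows that they add up to
\[
(a_{j_0+1}-1)p_{k-j_0-1}+\sum_{j>j_0+1}(a_j-a_{j-1})p_{k-j}\le0 .
\]

\emph{Lower bound.} Put $v_i=q_i/(1-q_i)^2$, so that $v=\frac12\sum_iv_i$. The fourth cumulant of
$K$ is $\frac12\sum_i(v_i+6v_i^2)\le v+12v^2$. Hence $\EE(K-\EE K)^4\le16v^2$ for $v\ge1$, and
H\"older's inequality gives $\EE|K-\EE K|\ge\sqrt v/4$. The positive and negative parts of
$K-\EE K$ have the same mean. So if $|k-\EE K|\le\sqrt v/16$, both $\EE(K-k)_+$ and $\EE(k-K)_+$
are at least $\sqrt v/16$, while $\EE(K-k)^2\le2v$.

By unimodality, $p_j\le p_k$ for all $j$ on one side of $k$. Suppose that this is the side
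$j\ge k$; the other case is symmetric. Splitting at $K-k=h$ with $h=64\sqrt v$,
\[
\frac{\sqrt v}{16}\le\EE(K-k)_+\le h^2p_k+\frac{\EE(K-k)^2}h\le64^2v\,p_k+\frac{\sqrt v}{32}.
\]
Thus $p_k\ge2^{-17}v^{-1/2}$. \qed

\begin{thebibliography}{99}\small
\bibitem{BL16} J. Baik and J. O. Lee, Fluctuations of the free energy of the spherical
Sherrington--Kirkpatrick model, \emph{J. Stat. Phys.} 165 (2016).
\bibitem{BL20} J. Baik and J. O. Lee, Free energy of bipartite spherical
Sherrington--Kirkpatrick model, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).
\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, Optimal local law and central limit theorem for
$\beta$-ensembles, \emph{Comm. Math. Phys.} 390 (2022).
\bibitem{CLSX} Y. Cheng, S.-H. Liu, Q.-M. Shao and J.-Y. Xu, Critical-window fluctuations and
disorder universality for the Sherrington--Kirkpatrick model, arXiv:2609.07446.
\bibitem{CWLclt} E. W. Collins-Woodfin and H. G. Le, An edge CLT for the log determinant of
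Laguerre beta ensembles, arXiv:2209.03271.
\bibitem{CWL} E. W. Collins-Woodfin and H. G. Le, Free energy of the bipartite spherical SK model
at critical temperature, arXiv:2308.15460.
\bibitem{DJ} P. Dharmawansa and I. M. Johnstone, Joint density of eigenvalues in spiked
multivariate models, arXiv:1406.0267.
\bibitem{DH} H. Du and B. Huang, Fluctuations of the Sherrington--Kirkpatrick free energy at
critical temperature, arXiv:2607.02172.
\bibitem{Joh} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices,
\emph{Duke Math. J.} 91 (1998).
\bibitem{Johnstone} I. M. Johnstone, On the distribution of the largest eigenvalue in principal
components analysis, \emph{Ann. Statist.} 29 (2001).
\bibitem{JKOP} I. M. Johnstone, Y. Klochkov, A. Onatski and D. Pavlyshyn, Spin glass to
paramagnetic transition and triple point in spherical SK model, arXiv:2104.07629.
\bibitem{KTJ} J. M. Kosterlitz, D. J. Thouless and R. C. Jones, Spherical model of a spin-glass,
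\emph{Phys. Rev. Lett.} 36 (1976).
\bibitem{LLW} G. Lambert, M. Ledoux and C. Webb, Quantitative normal approximation of linear
statistics of $\beta$-ensembles, \emph{Ann. Probab.} 47 (2019).
\bibitem{Landon} B. Landon, Free energy fluctuations of the two-spin spherical SK model at
critical temperature, \emph{J. Math. Phys.} 63 (2022).
\bibitem{Pim} L. P. R. Pimentel, Integration by parts and the KPZ two-point function,
\emph{Ann. Probab.} 50 (2022).
\bibitem{Sosh} A. Soshnikov, A note on universality of the distribution of the largest
eigenvalues in certain sample covariance matrices, \emph{J. Stat. Phys.} 108 (2002).
\bibitem{SvH} F. W. Steutel and K. van Harn, Discrete analogues of self-decomposability and
stability, \emph{Ann. Probab.} 7 (1979).
\end{thebibliography}

\end{document}
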